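\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mis}{\textsc{MIS}\xspace}
\newcommand{\EH}{Erd\H{o}s-Hajnal\xspace}
\newcommand{\nN}{\overline{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Pendant vertices and the improved approximation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the graphs $H$ for which \textsc{Maximum Independent Set} has a randomized polynomial-time $n^{1-\varepsilon}$-approximation in $n$-vertex $H$-free graphs, for some $\varepsilon>0$. Bonnet, Thomass\'e, Tran, and Watrigant conjectured that every graph has this \emph{improved approximation property}, and proved it when $H$ satisfies a constructive form of the \EH property. We show that their hypothesis is only needed for the prime induced subgraphs of $H$ with minimum degree at least two. In particular, the conjecture holds unconditionally for every forest, for every distance-hereditary graph, and more generally for every graph built from single vertices by substitutions and additions of pendant vertices. The main step concerns dense graphs. There, instead of looking for a large clique, we compute a short list of subsets, one of which has a much larger independence ratio than the whole graph.
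\end{abstract}

\section{Introduction}\label{sec:intro}

The \textsc{Maximum Independent Set} problem (\mis) asks for a largest set of pairwise non-adjacent vertices in a graph $G$. In general $n$-vertex graphs, it is NP-hard to approximate within ratio $n^{1-\varepsilon}$ for every $\varepsilon>0$~\cite{Hastad,Zuckerman}. Bonnet, Thomass\'e, Tran, and Watrigant~\cite{BTTW} asked whether this barrier disappears when $G$ is \emph{$H$-free}, that is, has no induced subgraph isomorphic to a fixed graph $H$.

\begin{definition}[\cite{BTTW}]
A graph $H$ has the \emph{improved approximation property} if, for some $\varepsilon>0$, a randomized polynomial-time algorithm finds with high probability an $n^{1-\varepsilon}$-approximate solution to \mis in every $n$-vertex $H$-free graph.
\end{definition}

Their \emph{improved approximation conjecture} asserts that all graphs have this property. It is modeled on the \EH conjecture~\cite{EH}, which predicts a clique or an independent set of polynomial size in $H$-free graphs.

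\begin{definition}[\cite{BTTW}]
A graph $H$ has the \emph{constructive \EH property} if, for some $\delta>0$, a polynomial-time algorithm finds a clique or an independent set of size at least $n^\delta$ in every $n$-vertex $H$-free graph.
\end{definition}

\begin{theorem}[\cite{BTTW}]\label{thm:old}
The constructive \EH property implies the improved approximation property. Moreover, the improved approximation property is preserved by substitution.
\end{theorem}

Since then, the \EH conjecture has been proved for $C_5$~\cite{C5}, for $P_5$~\cite{NSS7}, for an infinite family of prime split graphs~\cite{NSS4}, and recently for all paths~\cite{Nguyen,HZZ} and for the subdivided claws $S_{1,2,t}$~\cite{Nguyen}. On the algorithmic side, \mis can be solved exactly in quasi-polynomial time when every component of $H$ is a path or a subdivided claw~\cite{longclaws}, and the best exponent for triangle-free graphs is now known to be $1/2$ unless NP $\subseteq$ BPP~\cite{Bonnet}. These results leave out most trees. To our knowledge, the improved approximation property had not been established even for the 1-subdivision of $K_{1,4}$.

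The closest earlier work is by Nguyen, Scott, and Seymour~\cite{NSS4}. They call a graph \emph{buildable} if each of its prime induced subgraphs on at least three vertices has a vertex of degree one. They prove that excluding a buildable graph \emph{and} the complement of a buildable graph forces a clique or an independent set of polynomial size, which extends a theorem on forests and their complements~\cite{pure1}. The first excluded graph is used in sparse subgraphs, and the second in dense subgraphs. We show that for approximating \mis, the second exclusion is unnecessary.

\paragraph*{Results and organization of the paper.}
Our main result weakens the hypothesis in the first part of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
Let $H$ be a graph such that every prime induced subgraph of $H$ with minimum degree at least two has the constructive \EH property. Then $H$ has the improved approximation property.
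\end{theorem}

The constructive \EH property passes to induced subgraphs. It is therefore enough that the 2-core of $H$ has it, and arbitrary trees may be attached to that core. For buildable graphs the hypothesis is empty. These include the distance-hereditary graphs, whose components are generated by adding pendant vertices and twins~\cite{BM}.

\begin{corollary}
Every buildable graph has the improved approximation property. In particular, so does every forest and every distance-hereditary graph.
\end{corollary}

Section~\ref{sec:setup} sets up an induction along a construction of $H$ and derives Theorem~\ref{thm:main} from it. Section~\ref{sec:dense} treats dense sets and contains the main new argument. One could try to avoid dense sets by covering all independent sets with a few sparse sets. In $H$-free graphs, Bourneuf et al.~\cite{aggregation} obtain such covers of size $n^{O(\log\log n)}$ and conjecture polynomial size.\footnote{Their results are stated for cliques. Their polynomial bound for an excluded forest thus concerns independent sets when the \emph{complement} of a forest is excluded.} We use a weaker object, called a booster, which we can compute in polynomial time. Section~\ref{sec:base} handles the base case and substitutions, and Section~\ref{sec:pendant} handles pendant vertices. Our use of a pendant vertex in a \emph{sparse} set, and the iteration over ever more structured subsets, follow~\cite{NSS4}. We credit other borrowed ideas where they appear.

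\paragraph*{Notations and definitions.}
To \emph{substitute} $J_2$ at a vertex $v$ of $J_1$ is to replace $v$ by a copy of $J_2$ whose vertices are all joined to the former neighbors of $v$. A graph is \emph{prime} if it is not obtained in this way from two smaller graphs. For a non-empty $S\subseteq V(G)$, we write $\alpha(S)$ for the independence number of $G[S]$, and $\rho(S):=\alpha(S)/|S|$. A \emph{copy} of $J$ in $S$ is an isomorphism from $J$ to an induced subgraph of $G[S]$. We denote by $t(J,S)$ the probability that a uniformly random map $V(J)\to S$ is a copy. An \emph{$M$-sample} of $S$ is the set of values of $M$ independent uniform draws from $S$.

The set $S$ is \emph{$z$-sparse} if at most $|S|^2/z$ ordered pairs of its vertices are equal or adjacent. The minimum-degree greedy algorithm then finds an independent set of size at least $z$ in $S$ (Tur\'an's theorem). The set $S$ is \emph{$z$-dense} if each of its vertices has at most $|S|/z$ non-neighbors in $S$, itself included. From now on, an \emph{algorithm} may use randomness, is always correct, has output of polynomial size, and runs in expected polynomial time. We allow such algorithms in the constructive \EH property as well.

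\section{Jumps, boosters, and the approximation algorithm}\label{sec:setup}

\subsection{Building the forbidden graph step by step}

\begin{lemma}\label{lem:chain}
Let $H$ be as in Theorem~\ref{thm:main}. There are graphs $H_0,\dots,H_m$ without isolated vertices, with $m\ge1$, such that $H_0$ has the constructive \EH property, $H$ is an induced subgraph of $H_m$, and each $H_{j+1}$ is obtained from $H_j$ and a vertex $v_j\in V(H_j)$ by
\begin{itemize}
\item adding a new vertex adjacent only to $v_j$ (step $j$ is a \emph{pendant step}), or
\item substituting $H_j$ at $v_j$ (step $j$ is a \emph{substitution step}).
\end{itemize}
\end{lemma}
\begin{proof}
The argument of Alon, Pach, and Solymosi~\cite{APS} shows that substitution preserves the constructive \EH property. Indeed, suppose that an $n$-vertex graph excludes the result of substituting $J_2$ at $v\in V(J_1)$. The vertices extending a given copy of $J_1-v$ to a copy of $J_1$ induce a $J_2$-free graph. If one such set has at least $\sqrt n$ vertices, we run the algorithm for $J_2$ on it. Otherwise, a random set of $\lfloor n^{1/(4|V(J_1)|)}\rfloor$ vertices is $J_1$-free with probability $1-o(1)$, and we run the algorithm for $J_1$.

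By induction on its order, $H$ can be constructed by substitutions and additions of pendant vertices from finitely many graphs with the constructive \EH property; note that graphs on at most two vertices have it. Let $H_0$ be the disjoint union of these graphs together with a universal vertex. It has the property by the previous paragraph. We now follow the construction of $H$, making sure that $H_j$ contains all graphs constructed so far as induced subgraphs. For each operation, we perform the step of the same type at the corresponding vertex of $H_j$. An extra pendant step ensures $m\ge 1$.
\end{proof}

We fix this sequence and an $H_m$-free input graph $G$. Let $h_j:=|V(H_j)|$ and $h:=h_m\ge3$. All constants may depend on the sequence. For a non-empty $S\subseteq V(G)$, we measure how rare $H_j$ is in $S$ by
\[
t_j(S):=t(H_j,S),\qquad r_j(S):=2\min\{1/t_j(S),\,|S|\}.
\]
Thus $2\le r_0(S)\le\dots\le r_m(S)=2|S|$ and $t_j(S)\le 2/r_j(S)$. For $\emptyset\ne U\subseteq S$ we have
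\begin{equation}\label{eq:lip}
r_j(U)\ge (|U|/|S|)^h\, r_j(S).
\end{equation}
For $j<m$, a \emph{$j$-frame} is a copy $\varphi$ of $H_j-v_j$, and $X_S(\varphi)$ is the set of vertices of $S$ that extend $\varphi$ to a copy of $H_j$. A $j$-frame in $S$ is \emph{rich} if $|X_S(\varphi)|\ge t_j(S)|S|/2$. The other frames account for at most half of the copies of $H_j$, so
\begin{equation}\label{eq:rich}
\sum_{\varphi\text{ rich}}|X_S(\varphi)|\ge t_j(S)|S|^{h_j}/2 .
\end{equation}

\subsection{Two ways of making progress}

The first way is to find a large subset in which some $H_j$ is much rarer.

\begin{definition}
Let $K,C\ge1$. A non-empty $U\subseteq S$ is \emph{$(j,C)$-close} to $S$ if $|S|/|U|\le r_j(U)^C$. If moreover $r_j(U)\ge r_j(S)^K$, then $U$ is a \emph{$(j,K,C)$-jump} from $S$, and $j$ is its \emph{level}.
\end{definition}

A jump remains a jump when $K$ decreases or $C$ increases.

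\begin{lemma}\label{lem:jumps}
\begin{enumerate}
\item[(a)] If $T$ is $(j,C)$-close to $S$, and $U$ is an $(i,K(1+hC),C')$-jump from $T$ with $i\ge j$ and $K\ge1$, then $U$ is an $(i,K,C+C')$-jump from $S$.
\item[(b)] If $T$ is reached from $S$ by a sequence of $(j,2,C)$-jumps, then $T$ is $(j,2C)$-close to $S$.
\item[(c)] If step $j$ is a substitution step and $r_{j+1}(S)\ge r_j(S)^{K+h}$, then a $(j,K,1)$-jump from $S$ can be found in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we have $|S|/|T|\le r_i(T)^C\le r_i(U)^C$, and \eqref{eq:lip} gives $r_i(S)\le r_i(T)^{1+hC}$. For (b), $r_j$ is at least squared by each jump, so $|S|/|T|\le r_j(T)^{C(1+1/2+1/4+\cdots)}$.

Part (c) is a counting form of the argument of~\cite{APS}. Let $r:=r_j(S)$. Since $r<r_{j+1}(S)\le2|S|$, we have $r=2/t_j(S)$. Among the sets $X_S(\varphi)$ with $\varphi$ rich, let $U$ minimize $t_j$. Then $|U|\ge|S|/r$. A frame $\varphi$ and a copy of $H_j$ in $X_S(\varphi)$ form a copy of $H_{j+1}$. By \eqref{eq:rich},
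\[
t_{j+1}(S)\,|S|^{2h_j-1}\ \ge\ t_j(U)\,(|S|/r)^{h_j-1}\,|S|^{h_j}/r .
\]
Hence $t_j(U)\le r^ht_{j+1}(S)$, and $r_j(U)\ge r_{j+1}(S)/r^h\ge r^K\ge|S|/|U|$.
\end{proof}

The second way is to find a sparse set, or a list of subsets one of which has a larger independence ratio. We need not know which subset that is.

\begin{definition}
A \emph{$(z,D)$-booster} of $S$ is a list of pairs $(T,k)$, with $\emptyset\ne T\subseteq S$ and $k\ge z$, such that
\[
\text{(B1)}\quad \rho(T)\ge k\,\rho(S)\ \text{ for some pair }(T,k),
\qquad\qquad
\text{(B2)}\quad \sum_{(T,k)}\frac{|S|}{|T|}\,k^{-D}\le1 .
\]
Let $z_0:=(100h)^2$. For $z\ge z_0$, a \emph{$(z,D)$-win} in $S$ is a set $P\subseteq S$ with $|P|\ge z^{-D}|S|$ which is $z$-sparse or is given with a $(z,D)$-booster of $P$.
\end{definition}

Boosters and wins remain so when $D$ increases. By (B1), a set $P$ with a $(z,D)$-booster satisfies $\rho(P)\le1/z$. Condition (B2) will let us recurse on the entire list in polynomial time. We prove the following statement by induction on $j$. It is essential that $C$ does not depend on $K$.

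\begin{proposition}\label{prop:main}
For every $0\le j\le m$, the following holds.
\begin{quote}
$\mathsf{P}(j)$: There is $C\ge1$ such that, for every $K\ge1$, there are constants $D,n_0\ge1$ and an algorithm which, given $S\subseteq V(G)$ with $|S|\ge n_0$, outputs an $(i,K,C)$-jump from $S$ with $j\le i<m$, or a $(z,D)$-win in $S$ with $z^D\ge r_j(S)$.
\end{quote}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:main}]
As in~\cite{Feige,BTTW}, we repeatedly discard sets of small independence ratio. We may assume that $n:=|V(G)|$ is large. Start with $S=V(G)$, and apply $\mathsf P(m)$ with $K=1$ as long as $|S|\ge\sqrt n$. No jump is possible, so we get a win $P$ with $z\ge n^{1/(2D)}$. If $P$ is $z$-sparse, we return an independent set of size at least $z$. Otherwise $\rho(P)\le n^{-1/(2D)}$, and we delete $P$ from $S$.

If we reach $|S|<\sqrt n$, then $\alpha(V(G))\le\sqrt n+n^{1-1/(2D)}$, and we return one vertex. In both cases the ratio is at most $2n^{1-1/(2D)}\le n^{1-1/(3D)}$. Stopping after $n$ times the bound on the expected running time gives a polynomial-time algorithm that fails with probability at most $1/n$.
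\end{proof}

\subsection{From a sample back to the whole set}

We need a simple algorithmic form of the container method~\cite{KW}. The idea of using containers to transfer information from a random sample to the whole graph comes from Buci\'c, Fox, and Pham~\cite{BFP}.

\begin{lemma}\label{lem:container}
Let $J$ be a graph on at most $h$ vertices, let $M\ge3$ be an integer, and let $0<\varepsilon\le1$. With probability at least $1-M^{-2}$, an $M$-sample $R$ of $S$ has the following property. Given any $J$-free set $A\subseteq R$ with $|A|\ge14h^2\varepsilon^{-1}\ln M$, a fixed deterministic polynomial-time procedure finds $U\subseteq S$ with $|U|\ge|S|/M^3$ and $t(J,U)<\varepsilon$.
\end{lemma}
\begin{proof}
Order $V(J)$ and start with $U=S$. We perform the following round as long as $|U|\ge|S|/M^3$ and $t(J,U)\ge\varepsilon$. Call a sequence of $i\le|V(J)|$ vertices of $U$ \emph{heavy} if completing it with independent uniform vertices of $U$ gives a copy of $J$ with probability at least $\varepsilon(1-\frac{i}{2h})$. The empty sequence is heavy, and a heavy sequence of full length is a copy of $J$. We can thus greedily find a heavy sequence in $A$, not of full length, which no vertex of $A$ extends to a heavy sequence. By averaging, at least $\frac{\varepsilon}{2h}|U|$ vertices of $U$ do extend it to a heavy sequence. We delete these vertices from $U$. This preserves $A\subseteq U$.

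There are at most $q:=\lceil6h\varepsilon^{-1}\ln M\rceil$ rounds, and $|A|\ge2hq+1$. The sequences used in a run can be encoded by $hq$ symbols, each being a blank or the index of a draw. There are at most $M^{2hq}$ codes. A code and the values of the draws it names determine the final set $U$. If $|U|<|S|/M^3$, the probability that $hq+1$ of the other draws lie in $U$ is at most $M^{-2(hq+1)}$. So, with probability at least $1-M^{-2}$, no choice of $A$ leads to $|U|<|S|/M^3$.
\end{proof}

\section{Boosters in dense sets}\label{sec:dense}

\begin{lemma}\label{lem:dense}
For every $K\ge1$, there are a constant $D$ and an algorithm which, given $z\ge2$ and a $z^2$-dense set $S$ with $r_0(S)\le z^K$, outputs a $(j,K,120h^3)$-jump from $S$ for some $j<m$, or a $(z,D)$-booster of $S$.
\end{lemma}

We first describe the idea. Suppose that step $j$ is a pendant step and that $H_{j+1}$ is absent. If a vertex has no neighbor in a $j$-frame, then it has no neighbor among the extensions of that frame. Non-neighborhoods are thus closed under a generation rule. Unless there is a jump, $H_j$ is so common that few vertices generate the trace of any non-neighborhood on a random sample.

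We draw samples of increasing sizes, and use them to define a short list of small sets. Suppose that none of these sets contains much of a maximum independent set $I$. We show that a typical vertex of $I$ is generated by the common non-neighbors of a typical tuple from $I$, first in the largest sample and then in each smaller one. In the end, some vertex of the smallest sample is non-adjacent to much of $I$. This is a contradiction, because its non-neighborhood is on our list.

The use of tuples is a form of dependent random choice~\cite{DRC}. The layering by successive samples was suggested by the proof of the Kahn-Kalai conjecture~\cite{PP}. The rest of this section proves Lemma~\ref{lem:dense}.

\subsection{Choosing the scales}

For $Z\subseteq S$, let $\mu(Z):=|Z|/|S|$, and let $\nN(Z)$ be the set of vertices of $S\setminus Z$ with no neighbor in $Z$. We use the same notation for vertices and tuples. If $\mu(X)\le k^{-2}$ and $k^2\le|S|$, then to \emph{list $X$ with gain $k$} is to add to the output a pair $(T,k)$ with $X\subseteq T\subseteq S$ and $|T|=\lfloor|S|/k^2\rfloor$. This pair contributes at most $2k^{2-D}$ to the sum in (B2).

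For the analysis, fix a maximum independent set $I$ of $G[S]$, and let $\nu(X):=|X\cap I|/|I|$. We have $\nu(X)\le\mu(T)\rho(T)/\rho(S)$. Therefore
\begin{equation}\label{eq:listed}
\text{if (B1) fails, then }\nu(X)<1/k\text{ for every set $X$ listed with gain $k$.}
\end{equation}

Set
\[
\eta:=\frac1{40h^3},\qquad \theta:=\frac1{16h^2},\qquad s:=m\lceil\log_2(4hK/\eta)\rceil,\qquad B:=2^{s+1}.
\]
Let $Q\ge K^2/\eta$ be an integer, sufficiently large in terms of these constants, and let $\sigma:=\lceil z\rceil^Q\le z^{2Q}$. A \emph{scale} is one of the numbers $\sigma,\sigma^2,\sigma^4,\sigma^8,\dots$ Every scale $\tau$ is at least $2^Q$. Hence any fixed polynomial in $Q$ and $\ln\tau$ is smaller than any fixed positive power of $\tau$ once $Q$ is large. We use this a bounded number of times without further comment.

A scale $\tau$ is \emph{regular} if none of $r_0(S),\dots,r_{m-1}(S)$ lies in the open interval $(\tau^{\eta/K},\tau^{4h})$. At most $s$ scales are not regular. Let $\tau_1<\dots<\tau_L$ be the regular scales with $\tau^{4h}\le|S|$.

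If $L=0$, then $|S|\le\sigma^{4hB}$. In that case we list $\nN(q)\cup\{q\}$ with gain $z$ for every $q\in S$. One of these sets contains $I$, so (B1) holds by \eqref{eq:listed}, and (B2) holds for a large constant $D$. We now assume $L\ge1$. Then
\begin{equation}\label{eq:scales}
\tau_1\le z^{2BQ},\qquad \tau_i^2\le\tau_{i+1}\le\tau_i^B,\qquad |S|\le\tau_L^{4hB}.
\end{equation}
An index $i<L$ is a \emph{gap} if $\tau_{i+1}\ne\tau_i^2$. There are at most $s$ gaps. Define tuple lengths by $d_1:=3BQ$, and by $d_{i+1}:=d_i^3$ if $i$ is a gap and $d_{i+1}:=d_i$ otherwise. All of them are bounded by a fixed polynomial in $Q$.

Let $j_i$ be the largest $j$ with $r_j(S)\le\tau_i^{\eta/K}$. It exists because $r_0(S)\le z^K\le\sigma^{\eta/K}$. Since $\tau_i$ is regular and $r_m(S)>\tau_i^{4h}$, we have $j_i<m$ and
\begin{equation}\label{eq:level}
r_{j_i}(S)^K\le\tau_i^{\eta},\qquad r_{j_i+1}(S)\ge\tau_i^{4h}.
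\end{equation}
If some step $j_i$ is a substitution step, then Lemma~\ref{lem:jumps}(c) gives a jump and we are done. So we assume that all steps $j_i$ are pendant steps. For $Z\subseteq S$, let
\[
\Gamma_i(Z):=Z\cup\bigcup\{X_S(\varphi):\varphi\text{ is a $j_i$-frame in }Z\}.
\]
The map $\Gamma_i$ is monotone. Every vertex of $\Gamma_i(Z)$ lies in $\Gamma_i(Z')$ for some $Z'\subseteq Z$ with $1\le|Z'|\le h$; in particular $\Gamma_i(\emptyset)=\emptyset$. The definition of a pendant step gives the following rule.
\begin{quote}
$(\star)$\quad If $W\subseteq S$ is $H_{j_i+1}$-free and $Z\subseteq W$, then there is no edge between $W\cap\nN(Z)$ and $W\cap\Gamma_i(Z)$.
\end{quote}

\subsection{Constructing the list}

Draw independent $\tau_i$-samples $R_i$ of $S$, for $1\le i\le L$. The set $R_{\le i}:=R_1\cup\dots\cup R_i$ comes from at most $2\tau_i$ draws. A vertex $b\in S$ is \emph{$i$-safe} if $b\notin R_{\le i}$ and $R_{\le i}\cup\{b\}$ is $H_{j_i+1}$-free. Let $Y_i$ be the set of vertices that are not $i$-safe. Define
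\begin{align*}
\mathcal P_L&:=\{\nN(Z): Z\subseteq S,\ |Z|\le d_L\},\\
\mathcal P_i&:=\bigl\{\nN(Z),\ \Gamma_{i+1}\bigl(\Gamma_{i+1}(Z)\cap R_{i+1}\bigr): Z\subseteq R_{i+1},\ |Z|\le hd_L\bigr\}\qquad(i<L).
\end{align*}
The family $\mathcal P_i$ is independent of $R_i$, and $|\mathcal P_i|\le\tau_i^{5hBd_L}$ by \eqref{eq:scales}. For $P\subseteq S$, let
\[
\Delta_i(P):=P\setminus\Gamma_i(P\cap R_i)
\]
be the part of $P$ that is not generated by its own points in $R_i$. An \emph{$i$-basis} of $P$ is a set $Z\subseteq P\cap R_i$ with $|Z|+1\le\tau_i^\theta$ and $P\cap R_i\subseteq\Gamma_i(Z)$.

\begin{claim}\label{cl:samples}
In expected polynomial time, we find a jump as required, or samples such that for every $i$:
\begin{enumerate}
\item[(S1)] $\mu(Y_i)\le\tau_i^{-1/2}$;
\item[(S2)] every set in $\mathcal P_i\cup\mathcal P_L$ has an $i$-basis;
\item[(S3)] $\mu(\Delta_i(P))\le\tau_i^{-1/2}$ for every $P\in\mathcal P_i$.
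\end{enumerate}
\end{claim}
\begin{proof}
Fix $i$, and write $\tau=\tau_i$ and $j=j_i$. We view a random vertex $b$ as one more draw. By \eqref{eq:level},
\[
\mathbb E[\mu(Y_i)]\le 2\tau/|S|+(2\tau+1)^h\cdot2\tau^{-4h}\le\tau^{-2}.
\]
So (S1) fails with probability at most $1/\tau$.

With probability at least $1-1/\tau$, the sample $R_i$ has the property of Lemma~\ref{lem:container} for $J=H_j$ and $\varepsilon=\tau^{-\eta}$. Assume this, and let $\ell:=\lceil14h^2\tau^\eta\ln\tau\rceil$. To find a basis of $P$, start with $Z=\emptyset$ and repeat the following with $A:=(P\cap R_i)\setminus\Gamma_i(Z)$.
\begin{itemize}
\item If $|A|<\ell$, add $A$ to $Z$ and stop.
\item Otherwise, if some $j$-frame $\varphi$ in $A$ has $|X_A(\varphi)|\ge|A|/(4\ell^h)$, add its vertices to $Z$.
\item Otherwise, a uniformly random $\ell$-subset of $A$ contains a copy of $H_j$ with probability at most $\ell^h\cdot\frac{|A|/(4\ell^h)}{|A|-h}\le\frac12$. We thus find an $H_j$-free one. Lemma~\ref{lem:container} yields $U$ with $|U|\ge|S|/\tau^3\ge\tau$ and $t_j(U)<\tau^{-\eta}$. Then $r_j(U)\ge\tau^\eta$, so $U$ is a $(j,K,3/\eta)$-jump from $S$ by \eqref{eq:level}. We output it.
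\end{itemize}
The second case occurs at most $4\ell^h\ln\tau+1$ times. If no jump is found, we thus end with $|Z|+1\le\tau^{2h\eta}\le\tau^\theta$. This gives (S2).

For (S3) we use the sample compression argument~\cite{LW}. Fix $P\in\mathcal P_i$ and at most $\tau^\theta$ indices of draws of $R_i$, and condition on their set of values $Z$. If $\mu(P\setminus\Gamma_i(Z))>\tau^{-1/2}$, then the other draws all miss $P\setminus\Gamma_i(Z)$ with probability at most $e^{-\sqrt\tau/2}$. The probability that this happens for some $P$ and some choice of indices is at most
\[
\tau^{5hBd_L}\,(\tau+1)^{\tau^\theta}e^{-\sqrt\tau/2}\le1/\tau .
\]
When $Z$ is an $i$-basis of $P$, the set $P\setminus\Gamma_i(Z)$ misses $R_i$ and contains $\Delta_i(P)$. So (S3) follows.

The total failure probability is at most $\sum_i3/\tau_i<1/2$. We can check (S1), (S3), and the output of Lemma~\ref{lem:container} in polynomial time, and we draw new samples if a check fails.
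\end{proof}

Fix such samples. We list
\begin{itemize}
\item with gain $z$, the sets $\nN(q)$ for $q\in R_1$;
\item for each $i$, with gain $\tau_i^{1/4}$, the set $Y_i$ and the sets $\Delta_i(P)$ for $P\in\mathcal P_i$;
\item with gain $\tau_L^{1/4}$, all singletons of $S$.
\end{itemize}
Every gain is at least $z$. By \eqref{eq:scales}, the number of sets listed with gain $k$ is at most a constant power of $k$. Since $\tau_{i+1}\ge\tau_i^2$, condition (B2) holds for a large constant $D$.

\subsection{One of the listed sets has a large independence ratio}

Suppose for a contradiction that (B1) fails, so that \eqref{eq:listed} applies. Let $p$ and the entries of $\mathbf b=(b_1,\dots,b_{d_i})$ be independent uniform vertices of $I$, and define
\[
e_i:=\Pr\bigl[p\notin\Gamma_i(\nN(\mathbf b)\cap R_i)\bigr].
\]

\begin{claim}\label{cl:descent}
For every $i$, we have $e_i\le1/d_i+\tau_i^{-1/10}$.
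\end{claim}
\begin{proof}
We use downward induction on $i$. As $I$ is independent, $p$ is an entry of $\mathbf b$ or lies in $\nN(\mathbf b)$. The singletons and $\Delta_L(\nN(\mathbf b))$ are listed, so $e_L\le(d_L+1)\tau_L^{-1/4}\le\tau_L^{-1/10}$. Now let $i<L$, and write $\tau=\tau_i$, $d=d_i$, $\Gamma=\Gamma_{i+1}$, and $R=R_{i+1}$.

\medskip
\textbf{If $i$ is not a gap.}
Here $\tau_{i+1}=\tau^2$ and $d_{i+1}=d$. Fix a tuple $\mathbf b$ whose entries are all $(i+1)$-safe, and let $N:=\nN(\mathbf b)$. Applying $(\star)$ to each set $R_{\le i+1}\cup\{b_l\}$ gives
\begin{equation}\label{eq:closed}
\Gamma(A)\cap R_{\le i+1}\subseteq N\qquad\text{for every }A\subseteq N\cap R .
\end{equation}
Let $Z$ be an $(i+1)$-basis of $N$. For $Z'\subseteq Z$ with $|Z'|\le h^2$, let $P(Z'):=\Gamma(\Gamma(Z')\cap R)\in\mathcal P_i$. There are at most $(|Z|+1)^{h^2}\le\tau^{1/8}$ such sets. They cover $\Gamma(N\cap R)$: a vertex of this set is generated by at most $h$ vertices of $N\cap R$, each of which is generated by at most $h$ vertices of $Z$.

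Two applications of \eqref{eq:closed} show that $P(Z')\cap R_i\subseteq N$. Since $\Gamma_i$ is monotone,
\[
\Gamma(N\cap R)\setminus\Gamma_i(N\cap R_i)\ \subseteq\ \bigcup_{Z'}\Delta_i(P(Z')).
\]
By \eqref{eq:listed}, the right-hand side has $\nu$-measure at most $\tau^{1/8}\tau^{-1/4}$. Also by \eqref{eq:listed}, a random $\mathbf b$ has an entry in $Y_{i+1}$ with probability at most $d\tau^{-1/2}$. Hence
\[
e_i\le e_{i+1}+d\tau^{-1/2}+\tau^{-1/8}\le\frac1d+\tau^{-1/5}+d\tau^{-1/2}+\tau^{-1/8}\le\frac1d+\tau^{-1/10}.
\]

\medskip
\textbf{If $i$ is a gap.}
Now a basis may be too large for the previous union bound. Instead, we exchange the roles of the vertex and the tuple. Draw $\mathbf p=(p_1,\dots,p_d)$ and $\mathbf b=(b_1,\dots,b_{d^3})$ with independent uniform entries from $I$. Let $\mathcal E$ be the event that every $p_l$ is $(i+1)$-safe and lies in $\Gamma(\nN(\mathbf b)\cap R)$. Since $\tau_{i+1}\ge\tau^4$, it fails with probability at most $d(e_{i+1}+\tau^{-1})$.

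When $\mathcal E$ holds, choose a non-empty $Z\subseteq\nN(\mathbf b)\cap R$ with $|Z|\le hd$ such that $\Gamma(Z)$ contains every $p_l$. We make this choice in a way that does not depend on the order of the entries of $\mathbf b$. The set $P:=\nN(Z)$ belongs to $\mathcal P_i$ and contains every entry of $\mathbf b$. Applying $(\star)$ to each set $R_{\le i+1}\cup\{p_l\}$ gives $P\cap R_i\subseteq\nN(\mathbf p)$. Thus, when $\mathcal E$ holds,
\[
b_1\notin\Gamma_i(\nN(\mathbf p)\cap R_i)\quad\Longrightarrow\quad b_1\in\Delta_i(P).
\]
The event on the left has unconditional probability $e_i$.

Let $a:=10Bhd$. The set $R$ has at most $\tau^{Bhd}=\tau^{a/10}$ non-empty subsets $Z'$ of size at most $hd$. For each of them, the probability that at least $a$ entries of $\mathbf b$ lie in $\Delta_i(\nN(Z'))$ is at most $(d^3\tau^{-1/4})^a\le\tau^{-a/5}$, by \eqref{eq:listed}. So the probability that $\mathcal E$ holds and at least $a$ entries lie in $\Delta_i(P)$ is at most $1/\tau$. By symmetry among the entries of $\mathbf b$,
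\[
\Pr[\mathcal E\text{ and }b_1\in\Delta_i(P)]\le a/d^3+1/\tau .
\]
Using $e_{i+1}\le d^{-3}+\tau^{-2/5}$ and $d\ge3BQ$, we conclude that
\[
e_i\le\frac{1+10Bh}{d^2}+d\tau^{-2/5}+\frac{d+1}{\tau}\le\frac1d+\tau^{-1/10}.\qedhere
\]
\end{proof}

Claim~\ref{cl:descent} gives $e_1<1/2$. Since $\Gamma_1(\emptyset)=\emptyset$, a random $d_1$-tuple from $I$ lies in $\nN(q)$ for some $q\in R_1$ with probability more than $1/2$. But by \eqref{eq:listed} and \eqref{eq:scales}, this probability is at most $\tau_1z^{-d_1}\le z^{-BQ}<1/2$. This contradiction proves (B1), and Lemma~\ref{lem:dense}.\qed

\section{The base graph and the substitution operation}\label{sec:base}

\begin{lemma}\label{lem:base}
$\mathsf P(0)$ holds.
\end{lemma}
\begin{proof}
We first find $z\ge z_0$ and a $z$-sparse or $z^2$-dense set $T\subseteq S$ such that
\begin{equation}\label{eq:start}
r_0(S)\le z^C,\qquad |S|/|T|\le z^C,\qquad T\text{ is $(0,C)$-close to }S,
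\end{equation}
for a constant $C$ independent of $K$. This is an algorithmic version of the argument of~\cite{BFP}.

Suppose that we find, in an $M$-sample, an independent set or a clique of size at least $112h^2z^2\ln M$, and that $|S|/M^3\ge8z^2$. Apply Lemma~\ref{lem:container} with $\varepsilon=1/(8z^2)$, where $J$ is $K_2$ or its complement, respectively. It gives a set $U$ that is $4z^2$-sparse in $G$ or in the complement of $G$. In the first case let $T:=U$. In the second, let $T$ consist of the vertices with at most $|U|/(2z^2)$ non-neighbors in $U$, themselves included. Then $|T|\ge|U|/2$, and $T$ is $z^2$-dense. In both cases $|S|/|T|\le M^4$. It remains to choose $M$ and $z$. Let $r:=r_0(S)\le2|S|$.

If $r$ exceeds a sufficiently large constant, take $M:=\lfloor r^{1/(8h)}\rfloor$ and $z:=M^{\delta/4}$, where $\delta\le1$ is a constructive \EH constant for $H_0$. With probability at least $1-M^2/|S|-2M^h/r\ge3/4$, the sample has $M$ vertices and is $H_0$-free. We then find a clique or an independent set of size $M^\delta$ in it, which is large enough. By \eqref{eq:lip}, $r_0(T)\ge r^{1/2}\ge M^4$, and \eqref{eq:start} follows.

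If $r$ is bounded, take $z:=z_0$. Erd\H{o}s and Hajnal~\cite{EH} proved that every $M$-vertex $H_m$-free graph has a clique or an independent set of size $e^{\Omega(\sqrt{\ln M})}$. So a large constant $M$ suffices, and we search the sample exhaustively. Then \eqref{eq:start} holds because $r$ and $|S|/|T|$ are bounded. In either case, an attempt succeeds with probability at least $1/2$ when $S$ is large, and we repeat until one does.

Now let $K':=K(1+hC)$. If $T$ is $z$-sparse, it is a win as required. If $r_0(T)>z^{K'}$, then $T$ is a $(0,K,C)$-jump from $S$. Otherwise we apply Lemma~\ref{lem:dense} to $T$ with parameter $K'$. A booster makes $T$ a win. A jump of level $i$ from $T$ is an $(i,K,C+120h^3)$-jump from $S$, by Lemma~\ref{lem:jumps}(a).
\end{proof}

For the rest of the proof, we assume $\mathsf P(j)$ for some $j<m$, with constant $C$, and we prove $\mathsf P(j+1)$. Given $K$, let $\mathcal A$ be the algorithm of $\mathsf P(j)$ for the parameter $K(1+h)(1+2hC)$, and let $D$ be its constant.

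The \emph{descent} from a set $W$ maintains a set $W^*$, initially $W$, and runs $\mathcal A$ on $W^*$. Whenever it obtains a $(j,2,C)$-jump from $W^*$, whether from $\mathcal A$ or by other means, it replaces $W^*$ by that jump and continues. Each replacement makes $W^*$ smaller, so there are at most $|W|$ of them. By Lemma~\ref{lem:jumps}(b), $W^*$ is always $(j,2C)$-close to $W$. In particular $|W|\le(2|W^*|)^{2C+1}$, so $W^*$ is large enough for $\mathcal A$ when $W$ is large. By Lemma~\ref{lem:jumps}(a), the descent ends with one of the following:
\begin{enumerate}
\item[(D1)] an $(i,K(1+h),3C)$-jump from $W$, with $j<i<m$;
\item[(D2)] a $(z,D)$-win in $W^*$, with $r_j(W^*)\le z^D$ and hence $|W|/|W^*|\le z^{2CD}$.
\end{enumerate}

\begin{lemma}\label{lem:subst}
If step $j$ is a substitution step, then $\mathsf P(j+1)$ holds.
\end{lemma}
\begin{proof}
Run the descent from $S$. Before each call to $\mathcal A$, test whether $r_{j+1}(W^*)\ge r_j(W^*)^{h+2}$. If so, use the jump given by Lemma~\ref{lem:jumps}(c) instead of calling $\mathcal A$. Outcome (D1) is a valid output. In outcome (D2), we have a $(z,(2C+1)D)$-win in $S$, and \eqref{eq:lip} gives
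\[
r_{j+1}(S)\le(|S|/|W^*|)^h\,r_j(W^*)^{h+2}\le z^{(2Ch+h+2)D}.\qedhere
\]
\end{proof}

\section{Adding a pendant vertex}\label{sec:pendant}

\begin{lemma}\label{lem:pendant}
If step $j$ is a pendant step, then $\mathsf P(j+1)$ holds.
\end{lemma}

This section proves Lemma~\ref{lem:pendant}. The wins given by $\mathsf P(j)$ may have a parameter $z$ that is far too small, so we have to combine many of them. We turn each sparse win into many sets with almost no edges between them. A recursive procedure then multiplies the sparsities obtained in such sets, or multiplies the gains of boosters.

Let $S$ be the input, and set
\[
r:=r_{j+1}(S),\qquad E:=(2C+4)D,\qquad F:=8E,\qquad w:=r^{1/(30hF)}.
\]
Let $r^*$ be a sufficiently large constant, which may depend on $K$. Suppose first that $r\le r^*$. Since $S$ is large, we have $j+1<m$. Apply $\mathsf P(0)$ with parameter $K\log_2r^*$. A win is a valid output once its constant is increased, and so is a jump of level greater than $j$. A jump $U$ of level $i\le j$ satisfies $r_{j+1}(U)\ge r_i(U)\ge(r^*)^K$, so it is also a valid jump of level $j+1$. The closeness constant of these jumps is the one from $\mathsf P(0)$, which does not depend on $K$.

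We now assume $r>r^*$. Call $T\subseteq S$ \emph{big} if $|T|\ge w^{-3F}|S|=r^{-1/(10h)}|S|$. By \eqref{eq:lip} and $|S|\ge r/2$, every big set $T$ satisfies
\begin{equation}\label{eq:big}
|T|\ge r^{0.9},\qquad t_{j+1}(T)\le2r^{-0.9},\qquad T\text{ is $(j+1,1)$-close to }S .
\end{equation}

\subsection{One step of the recursion}

\begin{claim}\label{cl:step}
There is an algorithm which, given $W\subseteq S$ with $|W|\ge w^{-2F}|S|/4$, finds a valid output of $\mathsf P(j+1)$ for $S$, or a number $z\ge z_0$ together with one of the following:
\begin{enumerate}
\item[(i)] a set $P\subseteq W$ with $|P|\ge z^{-E}|W|$, and a $(z,E)$-booster of $P$;
\item[(ii)] disjoint big sets $A_1,\dots,A_a\subseteq W$, where $a=\lfloor z/(8h)\rfloor$, each of size at least $z^{-E}|W|$, such that at most $r^{-0.8}|S|^2$ edges join different sets.
\end{enumerate}
\end{claim}
\begin{proof}
Run the descent from $W$. Since $W$ is big, outcome (D1) is an $(i,K,3C+1)$-jump from $S$, by Lemma~\ref{lem:jumps}(a). In outcome (D2), let $P$ be the win, so that $|P|\ge z^{-(2C+1)D}|W|$. If $z\ge w$, then $P$ is a $(z,30hF)$-win in $S$ with $z^{30hF}\ge r$, which is a valid output. If $P$ comes with a booster, then (i) holds. So assume that $z<w$ and that $P$ is $z$-sparse. We use the pendant vertex as in~\cite{NSS4}.

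Let $V_1$ be the set of vertices of $P$ whose closed neighborhood in $P$ has size at most $2|P|/z$. Then $|V_1|\ge|P|/2$. Suppose that $V_l\subseteq V_1$ has been defined and that $|V_l|\ge|P|/4$, so that $V_l$ is big.

If $t_j(V_l)<z^{-2D}$, then $r_j(V_l)\ge z^{2D}\ge r_j(W^*)^2$, because $|V_l|\ge r^{0.9}\ge z^{2D}$. Also $|W^*|/|V_l|\le4z^D\le z^{2D}$. Thus $V_l$ is a $(j,2,1)$-jump from $W^*$. We abandon $P$ and resume the descent with this jump.

Otherwise, consider a $j$-frame $\varphi$ in $V_l$. Let $X(\varphi):=X_{V_l}(\varphi)$, and let $Y(\varphi)$ be the set of vertices of $V_l$ outside the closed neighborhood of the image of $\varphi$. These two sets are disjoint, because $v_j$ is not isolated in $H_j$. Each edge between them extends $\varphi$ to a copy of $H_{j+1}$. Summed over all $\varphi$, the number of such edges is therefore at most $t_{j+1}(V_l)|V_l|^{h_j+1}$. By \eqref{eq:rich} and \eqref{eq:big}, there is a rich frame $\varphi$ for which the number of edges between $X(\varphi)$ and $Y(\varphi)$ is at most
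\[
2z^{2D}\,t_{j+1}(V_l)\,|V_l|\,|X(\varphi)|\le r^{-0.8}|S|\,|X(\varphi)| .
\]
Set $A_l:=X(\varphi)$ and $V_{l+1}:=Y(\varphi)$.

Each such step removes at most $2h|P|/z$ vertices, so we can make $a$ steps while keeping $|V_l|\ge|P|/4$. We have $|A_l|\ge z^{-2D}|P|/8\ge z^{-E}|W|$, so $A_l$ is big. All later sets lie in $V_{l+1}$, and summing the displayed bound over $l$ gives (ii).
\end{proof}

\subsection{Combining the steps}

We run $\textsc{Explore}(S,w,w)$, described in Figure~\ref{fig:explore}. The parameter $u$ is the sparsity still required, and $g$ is the gain still required. If Claim~\ref{cl:step} ever gives a valid output of $\mathsf P(j+1)$, the whole computation stops with that output.

\begin{figure}[ht]
\begin{algorithmic}[1]
\Require a set $T\subseteq S$ and numbers $u,g>0$
\Ensure a $u$-sparse subset of $T$, or FAIL
\If{$u\le1$} \Return $T$ \EndIf
\If{$g\le1$} \Return FAIL \EndIf
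\State $W\gets T$
\While{$|W|>|T|/4$}
  \State apply Claim~\ref{cl:step} to $W$
  \If{it gives a set $P$ and a booster}
    \State call $\textsc{Explore}(T',u,2g/k)$ for each pair $(T',k)$ of the booster
    \If{one of these calls returns a set} \Return that set \EndIf
    \State $W\gets W\setminus P$
  \Else
    \State call $\textsc{Explore}(A_l,4u/a,2g)$ for $l=1,\dots,a$
    \If{all these calls return sets}
      \State trim them to the size of the smallest, by deleting maximum-degree vertices one by one
      \State \Return the union of the trimmed sets
    \EndIf
    \State $W\gets W\setminus A_l$, for one $l$ whose call failed
  \EndIf
\EndWhile
\State choose $T'$ with $W\subseteq T'\subseteq T$ and $|T'|=\lfloor|T|/4\rfloor$
\State \Return $\textsc{Explore}(T',u,g/2)$
\end{algorithmic}
\caption{The procedure $\textsc{Explore}(T,u,g)$.}
\label{fig:explore}
\end{figure}

We identify a call with its triple $(T,u,g)$. It is \emph{internal} if $u,g>1$, and \emph{terminal} if $g\le1<u$.

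\begin{claim}\label{cl:weights}
Every application of Claim~\ref{cl:step} meets its hypothesis, and the procedure runs in expected polynomial time. Moreover, for any set of calls none of which is an ancestor of another,
\begin{equation}\label{eq:kraft}
\sum_{(T,u,g)}\frac{|S|}{|T|}\left(\frac{ug}{w^2}\right)^F\le1 .
\end{equation}
\end{claim}
\begin{proof}
Consider an internal call $(T,u,g)$ with $|T|\ge w^{-2F}|S|$. Claim~\ref{cl:step} applies throughout its loop. For a child $(T',u',g')$, let $\kappa:=ug/(u'g')$. We show that
\begin{equation}\label{eq:children}
\sum_{\text{children}}\frac{|T|}{|T'|}\,\kappa^{-F}\le1 .
\end{equation}
In an iteration of type (i), we have $\kappa=k/2\ge\sqrt k$. By (B2) and $F=8E$, this iteration contributes at most
\[
4z^E\sum_{(T',k)}\frac{|P|}{|T'|}\,k^{-4E}\le4z^{-2E}.
\]
In an iteration of type (ii), we have $\kappa=a/8\ge\sqrt z$ because $z\ge z_0$. It contributes at most $a\cdot4z^E\cdot z^{-4E}\le4z^{-2E}$.

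Each iteration finds a subset of $W$ with at least $z^{-E}|T|/4$ vertices, and deletes such a subset if the loop continues. Hence $\sum z^{-E}\le4$ over all iterations, and the loop contributes at most $16/z_0\le1/2$. The last call has $\kappa=2$ and contributes at most $5\cdot2^{-F}\le1/2$. This proves \eqref{eq:children}.

By induction on the depth, \eqref{eq:children} gives \eqref{eq:kraft}, which in turn gives $|T|\ge w^{-2F}|S|$ for every internal call. It also shows that there are at most $w^{2F}\le2|S|$ internal calls at each depth. Since $\kappa\ge2$ always holds, the depth is at most $2\log_2w+1$. Each internal call has polynomially many children, so the bound on the running time follows.
\end{proof}

\begin{claim}\label{cl:success}
Any set returned by a call $(T,u,g)$ is big and $u$-sparse.
\end{claim}
\begin{proof}
If $u\le1$, then $T$ is one of the big sets $A_l$ of the parent call, and it is trivially $u$-sparse. By induction, it remains to consider a union $A$ of $a$ trimmed sets. Let $b$ be their common size, and let $u':=4u/a$. Each trimmed set is big, so $b\ge w\ge u'$.

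Deleting a vertex of maximum degree does not increase the proportion of edges among pairs of distinct vertices. So each trimmed set has at most $b^2/u'+b\le2b^2/u'$ ordered pairs that are equal or adjacent. The number of such pairs in $A$ is thus at most
\[
\frac{2ab^2}{u'}+2r^{-0.8}|S|^2\le\frac{|A|^2}{2u}+2r^{-0.7}|A|^2\le\frac{|A|^2}{u},
\]
where we used that $A$ is big and that $u\le w$.
\end{proof}

\begin{claim}\label{cl:failure}
If a call $(T,u,g)$ fails, then it has a terminal descendant $(T',u',g')$, possibly itself, with $g'\rho(T')\ge g\rho(T)$.
\end{claim}
\begin{proof}
We may assume that the call is internal. Let $\beta$ be the maximum of $g'\rho(T')$ over its failed children. By induction, it suffices to prove $\beta\ge g\rho(T)$. Every set deleted in the loop has independence ratio at most $\beta/(2g)$. This is immediate for a set $A_l$, and follows from (B1) for a set $P$. The last child covers the remaining vertices. It has at most $|T|/4$ vertices, and its independence ratio is at most $2\beta/g$. Therefore
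\[
\alpha(T)\le\frac{\beta}{2g}|T|+\frac{2\beta}{g}\cdot\frac{|T|}4=\frac\beta g|T| .\qedhere
\]
\end{proof}

If $\textsc{Explore}(S,w,w)$ returns a set, then this set is a $(w,3F)$-win in $S$, by Claim~\ref{cl:success}. If it fails, we list the pairs $(T,k)$ with $k:=w/g\ge w$, over all terminal calls $(T,u,g)$. Claim~\ref{cl:failure} gives (B1). Every terminal call satisfies $ug/w^2\ge1/(wk)\ge k^{-2}$, so \eqref{eq:kraft} gives (B2) with exponent $2F$. We thus have a $(w,2F)$-booster of $S$. In both cases we obtain a $(w,30hF)$-win in $S$, with $w\ge z_0$ and $w^{30hF}=r$. This proves Lemma~\ref{lem:pendant}.\qed

\medskip
Lemmas~\ref{lem:base}, \ref{lem:subst}, and~\ref{lem:pendant} prove Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} does not settle the improved approximation conjecture. Natural next cases are the cycles of length at least six and the bipartite graphs, and our proof does not reach them. In Section~\ref{sec:dense}, the obstacle is rule $(\star)$. If the new vertex has two neighbors, a non-neighborhood is only forced to contain one of two vertices, and which one may depend on the non-neighborhood. We then lose the monotone maps $\Gamma_i$. We also do not prove that adding a pendant vertex preserves the improved approximation property itself, since our induction needs the more detailed statement $\mathsf P(j)$.

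The constant $\varepsilon$ that we obtain is very small, and we have not tried to optimize it. When $H$ contains a cycle, the hardness results for large girth in~\cite{BTTW,Bonnet} exclude a ratio $n^c$ for some $c>0$, unless NP $\subseteq$ BPP. These results do not apply to forests. It would be interesting to know whether, for every forest $H$ and every $c>0$, \mis has a polynomial-time $n^c$-approximation in $H$-free graphs.

\end{document}
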